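\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\kk}{\Bbbk}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hur}{\operatorname{hur}}

\title[Homotopy groups of moduli spaces of stable bundles]{Homotopy groups of moduli spaces of rank two stable bundles over Riemann surfaces}
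\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the moduli space of stable bundles of rank two and fixed odd determinant over a Riemann surface of genus $g\ge3$. We determine the homotopy type of $\Omega M$ rationally and at every prime $p>g+2$. This expresses the homotopy groups of $M$ in all degrees through those of spheres, and gives a closed formula for their ranks.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a compact connected Riemann surface of genus $g$, and let $M$ be the moduli space of stable vector bundles over $X$ of rank two with a fixed determinant of odd degree. It is a simply-connected projective manifold of real dimension $6g-6$. Its cohomology is well understood. Newstead \cite{N} computed the Betti numbers, Atiyah and Bott \cite{AB} showed that there is no torsion, and the rational cohomology ring was found in \cite{Ba,KN,ST,Z}.

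Much less is known about the homotopy groups. Daskalopoulos and Uhlenbeck \cite{DU} identified the homotopy groups of moduli spaces of stable bundles with those of gauge groups in a range of degrees. Theriault \cite{T} and Kameko, Kishimoto and Takeda \cite{KKT} then computed them by decomposing the gauge groups. For $M$, the outcome at an odd prime is
\begin{equation}\label{range}
\pi_i(M)\cong\pi_{i-1}(S^3)\oplus\pi_i(S^3)^{2g}\oplus\pi_{i+1}(S^3)\qquad(2<i\le2g-4).
\end{equation}
This range ends below a third of the dimension of $M$, and the gauge group cannot account for the higher degrees. Indeed, Biswas and Mu\~noz \cite{BM} studied the action of the symplectic group on the minimal model of $M$ and proved that $\pi_i(M)\otimes\Q\ne0$ for every $i\ge2g-1$. They did not determine these groups in general.

In this paper, we determine the homotopy groups of $M$ in all degrees, rationally and at all primes $p>g+2$. Fixing the determinant does not affect $\pi_i$ for $i\ge2$, so the answer also applies to the moduli space of all stable bundles of rank two and given odd degree. We assume $g\ge3$ throughout. For $g=2$, a circle bundle over $M$ is a $2$-connected $7$-manifold, and such manifolds are treated in \cite{BT}.

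The answer involves some rational functions. Put
\[
h_k=\frac{1}{(1-t^2)^{2g}}\sum_{i=k}^{2g}\binom{2g}{i}(-t^2)^{i-k}
\]
for $1\le k\le2g$, and $h_k=0$ for all other $k$. We define
\begin{align*}
f&=\sum_{k=1}^{g}t^{2g+k-1}(h_k-h_{k-2})+\sum_{k=g}^{2g}t^{2g+k}(h_k-h_{k+2})+t^{3g+2}(h_g-h_{g+2}),\\
u&=t^{2g}h_1+t^{2g+1}h_{2g},\qquad w=\frac{f-(t^{2g-2}+t^{2g-1})u}{1-t^{2g-2}}.
\end{align*}
For a power series $a=\sum a_nt^n$ with non-negative integer coefficients, let $W(a)$ be the wedge containing $a_n$ copies of $S^n$ for each $n$. Non-negativity of the coefficients is part of the statements below.

\begin{theorem}\label{main}
Let $g\ge3$. After localizing at zero or at any prime $p>g+2$,
\[
\Omega M\simeq S^1\times S^3\times(\Omega S^3)^{2g}\times\Omega S^{2g-1}\times\Omega W(w).
\]
In particular, after the same localization, for all $i\ge3$,
\[
\pi_i(M)\cong\pi_{i-1}(S^3)\oplus\pi_i(S^3)^{2g}\oplus\pi_i(S^{2g-1})\oplus\pi_i(W(w)).
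\]
\end{theorem}

By Hilton's theorem \cite{H}, the last summand is an explicit sum of homotopy groups of spheres. The bound on $p$ is optimal up to an additive constant, because the decomposition is false at every odd prime $p\le g-2$. For such $p$, the summand $\pi_{2p}(S^3)$ in \eqref{range} gives $p$-torsion in $\pi_{2p-1}(M)$, while the right side of the formula in Theorem \ref{main} has no $p$-torsion for $i<2p$.

\begin{corollary}\label{ranks}
Let $g\ge3$. The $(2g-1)$-connected cover of $M$ is rationally the wedge of spheres $W(w)$. Hence the rational homotopy Lie algebra of $M$ has a free ideal of codimension $2g+3$. The ranks $r_i$ of $\pi_i(M)$ are determined by
\[
\prod_{i\ge1}\frac{(1+t^{2i-1})^{r_{2i}}}{(1-t^{2i})^{r_{2i+1}}}=\frac{(1+t)(1+t^3)}{(1-t^2)^{2g}(1-t^{2g-2})(1-t^{-1}w)},
\]
and this rational function is the Poincar\'e series of $\Omega M$.
\end{corollary}

\begin{example}
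For $g=3$ the range of \eqref{range} is empty. We have
\[
w=6t^6+15t^7+35t^8+84t^9+154t^{10}+308t^{11}+498t^{12}+\cdots,
\]
and the ranks begin as follows.
\[
\begin{array}{c|ccccccccccc}
i&2&3&4&5&6&7&8&9&10&11&12\\\hline
r_i&1&6&1&1&6&15&35&84&154&329&588
\end{array}
\]
\end{example}

Theorem \ref{main} comes from a decomposition which holds without looping. By the theorem of Narasimhan and Seshadri \cite{NS}, $M$ is the quotient of a subspace of $Y=SU(2)^{2g}$ on which $SO(3)$ acts freely by conjugation. Together with a generator of $H^2(M;\Z)\cong\Z$, this yields a map
\begin{equation}\label{map}
M\to\B=\mathbb{C}P^\infty\times(Y\times_{SO(3)}ESO(3)).
\end{equation}

\begin{theorem}\label{fiber}
Let $g\ge3$, and let $F$ be the homotopy fiber of the localization of \eqref{map} at zero or at a prime $p>g+2$. Then there is a local homotopy equivalence
\[
F\simeq\bigl(S^{2g-1}\times W(u)\bigr)\vee W\bigl(f-(1+t^{2g-1})u\bigr).
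\]
\end{theorem}

This has a consequence for gauge theory. Fix a smooth bundle of rank two and odd degree over $X$, and let $\mathcal{C}^s$ be the space of its stable holomorphic structures inducing a given one on the determinant. This is the open stratum of Atiyah and Bott. The isomorphism \eqref{range} rests on its connectivity, and we obtain its whole rational homotopy type.

\begin{corollary}\label{stable}
For $g\ge3$, the space $\mathcal{C}^s$ has the rational homotopy type of the space in Theorem \ref{fiber}.
\end{corollary}

The idea behind Theorem \ref{fiber} is to regard $H_*(F)$ as a module over the polynomial ring $H_*(\Omega Y)$. By computing all syzygies of the relations in $H^*(M)$, we show that this module is generated in degrees at most $4g$. These degrees lie in the metastable range of $F$, where attaching maps can be read off from cup products. Whitehead products with $\pi_3(M)$ then carry the information to all degrees. The use of the action of the looped base to produce Whitehead products is familiar from the work of Beben and Theriault \cite{BT}. The shape of the answer, a free Lie algebra after removing one relation, is parallel to a theorem of Rossi and \c{S}ega \cite{RS} on compressed Gorenstein rings, which we do not use. Our computation depends on the presentation of $H^*(M)$ in rank two, and we make no claim in higher rank.

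Section \ref{reduction} describes the map \eqref{map} and derives the other results from Theorem \ref{fiber}. Section \ref{exterior} computes Ext modules for a family of ideals in an exterior algebra, and Section \ref{cohomology} finds these ideals in the cohomology of $M$. Section \ref{homology} combines the two to determine the homology of $F$. Section \ref{proof} realizes this homology by spheres and proves Theorem \ref{fiber}.

\section{The moduli space and a homotopy fibration}\label{reduction}

This section describes the map \eqref{map}, and proves Theorem \ref{main} and Corollaries \ref{ranks} and \ref{stable} granting Theorem \ref{fiber}. The rational statements follow from the $p$-local ones, so we fix a prime $p>g+2$. From now on, spaces are localized at $p$ and coefficients are in $\Zp$, unless stated otherwise.

Choose standard generators of $\pi_1(X)$, and let $e_1,\dots,e_{2g}\in H^1(X)$ be the dual basis. Then $M=\widetilde M/SO(3)$, where
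\[
\widetilde M=\{(A_1,\dots,A_{2g})\in Y\mid[A_1,A_{g+1}]\cdots[A_g,A_{2g}]=-1\}.
\]
A universal bundle $\mathcal{U}$ over $M\times X$ defines classes $\alpha\in H^2(M)$, $\psi_i\in H^3(M)$ and $\beta\in H^4(M)$ by
\[
c_2(\operatorname{End}\mathcal{U})=2\alpha\otimes[X]+4\sum_{i=1}^{2g}\psi_i\otimes e_i-\beta\otimes1,
\]
where $[X]\in H^2(X)$ is the orientation class. The class $\alpha$ is the generator used in \eqref{map}.

\begin{lemma}\label{base}
The ring $R=H^*(\B)$ is $\Zp[\alpha,\beta]\otimes\Lambda(\psi_1,\dots,\psi_{2g})$, where each generator restricts to the class of the same name on $M$.
\end{lemma}

\begin{proof}
The bundle $Y\times_{SO(3)}ESO(3)\to BSO(3)$ has a section, so the generators of $H^3(Y)$ extend to the total space. The Leray--Hirsch theorem gives the ring structure. The class $\beta$ is the Pontrjagin class of $\widetilde M\to M$. On the product of $\widetilde M$ with the $i$-th loop of $X$, the bundle $\operatorname{End}\mathcal{U}$ comes from the $SU(2)$-bundle with clutching function $A_i$. So the pullback of $\psi_i$ to $\widetilde M$ is, up to sign, the restriction of the $i$-th generator of $H^3(Y)$. Finally, $H^3(M)\to H^3(\widetilde M)$ is injective by the Gysin sequence.
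\end{proof}

\begin{lemma}\label{split}
If $F$ is $4$-connected, then $\pi_*(F)\to\pi_*(M)$ is injective and
\[
\Omega M\simeq S^1\times S^3\times(\Omega S^3)^{2g}\times\Omega F.
\]
\end{lemma}

\begin{proof}
Take generators of $\pi_2(\B)$ and $\pi_4(\B)$, and the $2g$ inclusions $S^3\to Y\to\B$. Multiplying the adjoints of the first two with the loops of the others gives an equivalence $S^1\times S^3\times(\Omega S^3)^{2g}\to\Omega\B$. All these spheres lift to $M$, so $\Omega M\to\Omega\B$ has a right homotopy inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $F\simeq(S^{2g-1}\times W')\vee W''$ as in Theorem \ref{fiber}, and consider the projection $F\to S^{2g-1}$. Taking homotopy fibers over the two wedge summands, we see that its homotopy fiber is
\[
W'\vee\bigl((\Omega S^{2g-1})_+\wedge W''\bigr)\simeq W'\vee\bigvee_{j\ge0}\Sigma^{j(2g-2)}W''=W(w),
\]
where we use the James splitting. The projection has a section, so $\Omega F\simeq\Omega S^{2g-1}\times\Omega W(w)$. Now apply Lemma \ref{split}.
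\end{proof}

\begin{proof}[Proof of Corollary \ref{ranks}]
The space $W(w)$ is $(2g-1)$-connected, and the above map $W(w)\to F\to M$ is an isomorphism in $\pi_i\otimes\Q$ for $i\ge2g$. The two sides of the formula are the Poincar\'e series of the two sides of Theorem \ref{main}, by the Milnor--Moore and Bott--Samelson theorems.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Let $\overline{\mathcal{G}}$ be the group of gauge transformations of determinant one modulo $\pm1$. By \cite{AB}, there is a homotopy fibration $\mathcal{C}^s\to M\to B\overline{\mathcal{G}}$ of simply-connected spaces, and $H^*(B\overline{\mathcal{G}};\Q)$ is freely generated by classes restricting to $\alpha,\beta,\psi_i$. So both $M\to B\overline{\mathcal{G}}$ and $M\to\B$ are rationally the map to a product of Eilenberg--MacLane spaces given by these classes.
\end{proof}

\section{Ideals in an exterior algebra}\label{exterior}

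This section is purely algebraic. We fix the following notation.
\begin{itemize}
\item $\kk$ is either $\Q$ or $\Fp$, and $(-)^*$ is the graded dual.
\item $\Lambda$ is the exterior algebra on $\psi_1,\dots,\psi_{2g}$ over $\kk$. Elements of the exterior power $\Lambda^e$ have \emph{length} $e$ and degree $3e$.
\item $\gamma=\pm2\sum_{i=1}^g\psi_i\psi_{g+i}$, with the sign chosen to agree with \cite{KN}.
\item $\Lambda_0^k$ is the kernel of $\gamma^{g-k+1}$ on $\Lambda^k$ for $0\le k\le g$, and is zero otherwise.
\item $\sS=\kk[y_1,\dots,y_{2g}]=\Ext_\Lambda(\kk,\kk)$, where $y_i$ is dual to $\psi_i$ and $|y_i|=2$.
\item For $1\le k\le2g$, $K_k$ is the $k$-th syzygy of $\kk$ in the Koszul resolution over $\sS$, regraded to be generated in degree $0$. It is torsion-free, its relations lie in degree $2$, and its Hilbert series is $h_k$.
\end{itemize}

The usual proof of the Lefschetz decomposition divides only by primes at most $g$. So, over $\kk$ and also over $\Zp$, the map $\gamma^j$ is injective on $\Lambda^k$ for $j+k\le g$, and
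\begin{equation}\label{Lefschetz}
\Lambda=\bigoplus_{j+k\le g}\gamma^j\Lambda_0^k,\qquad\Lambda^1\cdot\Lambda_0^k\subset\Lambda_0^{k+1}\oplus\gamma\Lambda_0^{k-1}.
\end{equation}
Under the pairing $\Lambda\otimes\Lambda\to\Lambda^{2g}$, the summand $\gamma^j\Lambda_0^k$ is dual to $\gamma^{g-k-j}\Lambda_0^k$ and orthogonal to all others. We consider the following ideals and their orthogonal complements:
\[
J_c=\bigoplus_{k+3j\ge c}\gamma^j\Lambda_0^k,\qquad J_c^\perp=\bigoplus_{2k+3j>3g-c}\gamma^j\Lambda_0^k\cong(\Lambda/J_c)^*.
\]
The part of $J_c$ of a given length is
\begin{equation}\label{length}
J_c^e=\Lambda^e\quad(e\ge c),\qquad J_c^{c-j}=\gamma^j\Lambda^{c-3j}\quad(j\ge0).
\end{equation}

We recall the complexes of Bernstein, Gelfand and Gelfand \cite{BGG}. Let $N$ be a finite dimensional $\Lambda$-module graded by length, and let $E$ be an $\sS$-module. Then $N\otimes E$ is a complex with differential $\partial=\sum\psi_i\otimes y_i$, and we write $H^e(N\otimes E)$ for its cohomology at $N^e\otimes E$. The complex $\Lambda\otimes\sS$ is the Koszul resolution, which is exact except in length $2g$. The complex $\Lambda\otimes\sS^*$ is a free resolution of $\kk$ over $\Lambda$, so it is exact except in length $0$. Hence, as $\sS$-modules,
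\[
\Ext_\Lambda(N,\kk)\cong H(N^*\otimes\sS)\cong H(N\otimes\sS^*)^*.
\]
We say that the summand coming from $N^e$ has length $e$. Polynomial degree in the $y_i$ corresponds to homological degree.

Let $Z_E^k$ and $B_E^k$ denote the cycles and boundaries in $\Lambda^k\otimes E$.

\begin{lemma}\label{basic}
Let $c\le g+2$ and $j\ge0$ with $(c,j)\ne(g+2,1)$, and put $l=c-3j$. Then
\[
H^{c-j}(J_c\otimes E)\cong Z_E^l/\gamma B_E^{l-2}.
\]
Moreover, $H^e(J_c\otimes E)=H^e(\Lambda\otimes E)$ for $e>c$.
\end{lemma}

\begin{proof}
Either $j=0$ or $j+l+1\le g$, so $\gamma^j$ is injective on $\Lambda^l$ and $\Lambda^{l+1}$. By \eqref{length}, the cycles of length $c-j$ are then $\gamma^jZ_E^l$, and the boundaries are $\gamma^{j+1}B_E^{l-2}$. The last statement is immediate from \eqref{length}.
\end{proof}

For $0\le k\le g$, we define $\sS$-modules
\[
L_k=\bigl(Z_{\sS^*}^k/\gamma B_{\sS^*}^{k-2}\bigr)^*,\qquad C_k=Z_\sS^{k+1}/\gamma Z_\sS^{k-1},
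\]
graded so that their lowest degree is $0$.

\begin{lemma}\label{LC}
\begin{enumerate}
\item $L_0=\kk$, $L_1=K_1$ and $L_2=K_2$. For $k\ge1$, the Hilbert series of $L_k$ is $h_k-h_{k-2}$.
\item $L_k$ is a quotient of $(\Lambda^k)^*\otimes\sS$, and of $(\Lambda_0^k)^*\otimes\sS$ if $k\ge3$.
\item $C_k$ is a quotient of $\Lambda_0^k\otimes\sS$, with Hilbert series $h_{2g-k}-h_{2g-k+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z_{\sS^*}^0=\kk$ and $B_{\sS^*}^0=0$. For $k\ge1$, the module $Z_{\sS^*}^k=B_{\sS^*}^k$ is dual to $K_k$. Since $\gamma$ is injective on $\Lambda^{k-2}$, this gives (1) and the first part of (2).

Let $k\ge3$ and $x\in\Lambda^{k-2}\otimes\sS^*$. If $\gamma x$ is a cycle, then so is $x$, because $\gamma$ is injective on $\Lambda^{k-1}$. So $L_k^*$ embeds in $(\Lambda^k/\gamma\Lambda^{k-2})\otimes\sS^*$, which finishes (2).

Finally, $Z_\sS^{k+1}=\partial(\Lambda^k\otimes\sS)\cong K_{2g-k}$ and $\gamma Z_\sS^{k-1}=\partial(\gamma\Lambda^{k-2}\otimes\sS)\cong Z_\sS^{k-1}$. This gives (3).
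\end{proof}

\begin{proposition}\label{Ext J}
\begin{enumerate}
\item For $1\le c\le g$, $\Ext_\Lambda(J_c,\kk)$ is the sum of the modules $L_k$ with $k=c-3j\ge0$, $j\ge0$, where $L_k$ has length $c-j$.
\item For $g\le c\le g+2$, $\Ext_\Lambda(J_c^\perp,\kk)$ has a finite filtration whose quotients are the modules $C_k$ with $k=c-1-3j$, $j\ge0$, $0\le k\le g$, where $C_k$ has length $2g-k-2j\ge g$. If $c=g+2$, there is one further quotient $C_g$, of length $g$.
\end{enumerate}
In both cases the generators of these modules lie in $\Ext^0$.
\end{proposition}

\begin{proof}
Lemma \ref{basic} with $E=\sS^*$ gives (1). For (2), we have $\Ext_\Lambda(J_c^\perp,\kk)\cong H(\Lambda/J_c\otimes\sS)$, where $H^e$ has length $2g-e$. Since $\gamma\Lambda^{g-1}=\Lambda^{g+1}$, the module $\Lambda/J_c$ vanishes in lengths greater than $g$. For $e\le g$, the connecting map
\[
H^e(\Lambda/J_c\otimes\sS)\to H^{e+1}(J_c\otimes\sS)
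\]
is an isomorphism raising the polynomial degree by one. Lemma \ref{basic} identifies the target as stated, except when $c=g+2$ and $e=g$. In that case $J_c^{g+1}=\Lambda^{g+1}$, and the target is $Z_\sS^{g+1}/\gamma^2Z_\sS^{g-3}$. It has the submodule $\gamma Z_\sS^{g-1}/\gamma^2Z_\sS^{g-3}\cong C_{g-2}$, with quotient $C_g$.
\end{proof}

\section{Cohomology of the moduli space}\label{cohomology}

This section relates the ideals $J_c$ to the cohomology of $M$. Regarding $\gamma$ for the moment as a variable of degree $6$, define $\zeta_n\in\Z[\alpha,\beta,\gamma]$ of degree $2n$ by $\zeta_0=1$ and
\begin{equation}\label{recursion}
\zeta_{n+1}=\alpha\zeta_n+n^2\beta\zeta_{n-1}+2n(n-1)\gamma\zeta_{n-2}.
\end{equation}
Let $I_m=(\zeta_m,\zeta_{m+1},\zeta_{m+2})\subset\Zp[\alpha,\beta,\gamma]$, and let $Q_m$ be the quotient ring. By \eqref{recursion}, $\gamma I_{m-1}\subset I_m\subset I_{m-1}$ for $1\le m\le g$. In particular, $\gamma^m\in I_m$. So if we put $I=\sum_{k=0}^g\Lambda_0^k\cdot I_{g-k}\subset R$, then by \eqref{Lefschetz},
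\begin{equation}\label{KN}
R/I\cong\bigoplus_{k=0}^g\Lambda_0^k\otimes Q_{g-k}.
\end{equation}
King and Newstead \cite{KN} proved that $R\otimes\Q\to H^*(M;\Q)$ is surjective with kernel $I\otimes\Q$; see also \cite{Ba,ST,Z}. We first check that this holds $p$-locally.

\begin{lemma}\label{regular}
For $1\le m\le g$, both $\zeta_m,\zeta_{m+1},\zeta_{m+2}$ and $\gamma,\zeta_m,\zeta_{m+1}$ are regular sequences in $\kk[\alpha,\beta,\gamma]$.
\end{lemma}

\begin{proof}
It suffices to show that the origin is the only common zero over the algebraic closure. At a common zero with $\gamma\ne0$, or with $\gamma=0$ and $\beta\ne0$, running \eqref{recursion} backwards gives $\zeta_0=0$, which is absurd. If $\beta=\gamma=0$, then $\zeta_m=\alpha^m$.
\end{proof}

\begin{proposition}\label{ring}
The map $R\to H^*(M)$ is surjective with kernel $I$. In particular, $F$ is $(2g-2)$-connected.
\end{proposition}

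\begin{proof}
By Lemma \ref{regular}, $Q_m\otimes\Q$ and $Q_m\otimes\Fp$ have the same Hilbert series, so $R/I$ is free over $\Zp$. Then the rational result shows that $I$ is the kernel. Since $H^*(M)$ is free of the same rank \cite{AB}, it remains to prove that $(R/I)\otimes\Fp\to H^*(M;\Fp)$ is injective.

Thaddeus \cite{Th} showed that $\gamma^{g-1}$ evaluates to $\pm2^{g-1}g!$ on $M$, so it is non-zero in $H^*(M;\Fp)$. Since $\gamma^{g-m}I_m\subset I_g$, the class $\gamma^{m-1}$ is non-zero in $Q_m\otimes\Fp$ for $1\le m\le g$. It spans the socle, because this ring is a complete intersection of top degree $6m-6$.

Suppose that the kernel mod $p$ is non-zero. It contains a non-zero homogeneous element killed by $\alpha,\beta,\gamma$. By \eqref{KN}, this element is $\gamma^{g-k-1}x$ for some $k<g$ and $0\ne x\in\Lambda_0^k$. Choose $x'\in\Lambda^k$ with $\gamma^{g-k}xx'=\gamma^g$ in $\Lambda$. Then
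\[
\gamma^{g-k-1}xx'-\gamma^{g-1}\in\gamma^{g-2}\Lambda_0^2\subset I\otimes\Fp,
\]
so $\gamma^{g-1}$ lies in the kernel, a contradiction. The last statement holds because $I$ vanishes below degree $2g$.
\end{proof}

For the rest of this section and in the next one, we reduce $R,I,I_m,Q_m$ to $\kk$ without changing notation. We write
\[
A=H^*(M;\kk),\qquad P=\kk[\alpha,\beta],\qquad\n=(\alpha,\beta),\qquad T_i=\Tor_i^P(A,\kk).
\]
Each $T_i$ is a $\Lambda$-module, graded by internal degree, and $T_i=0$ for $i>2$.

\begin{proposition}\label{T}
There are isomorphisms of graded $\Lambda$-modules $T_0\cong\Lambda/J_g$ and $T_2\cong J_g^\perp$. Moreover,
\[
T_1\cong\bigoplus_{\epsilon=1,2}J_{g-\epsilon}/J_{g+\epsilon}^\perp,
\]
where the degree of the $\epsilon$-th summand is raised by $2\epsilon$.
\end{proposition}

\begin{proof}
By \eqref{recursion}, there are unit multiples $\xi_n$ of $\zeta_n$ for $n\le g+2$ such that $\xi_0=1$ and
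\begin{equation}\label{xi}
\xi_{n+3}\equiv\gamma\xi_n\mod\n I_{n+1}\qquad(0\le n\le g-1).
\end{equation}
So modulo $\n$, we have $\xi_{3j}\equiv\gamma^j$, and $\xi_n\equiv0$ if $3\nmid n$. Hence $Q_m/\n Q_m=\kk[\gamma]/(\gamma^{\lceil m/3\rceil})$, and \eqref{KN} gives $T_0\cong\Lambda/J_g$.

The module $T_2$ is the annihilator of $\n$ in $A$, with degree raised by $6$. By Poincar\'e duality, it is the dual of $T_0$ with top degree $6g$. This is $J_g^\perp$.

We identify $T_1$ with the kernel of $I/\n I\to R/\n R$. For $m\ge1$, the Koszul complex on $\xi_m,\xi_{m+1},\xi_{m+2}$ is a $P$-free resolution of $Q_m$, by Lemma \ref{regular}. Reducing it modulo $\n$, we see that $\Tor_1^P(Q_m,\kk)$ is free over $\kk[\gamma]/(\gamma^{\lceil m/3\rceil})$ on the two classes $\xi_n$ with $m\le n\le m+2$ and $3\nmid n$. This also holds for $m=0$, where both sides vanish. Let $T_{1,\epsilon}$ be the part of $T_1$ coming from $n\equiv\epsilon\bmod3$. It is the part of degree congruent to $2\epsilon$ modulo $3$, so it is a $\Lambda$-summand.

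Let $x\in\Lambda_0^k$ and $m=g-k$. The summands of $J_{g-\epsilon}$ are the $\gamma^j\Lambda_0^k$ with $3j+\epsilon\ge m$. We define
\[
\phi\colon J_{g-\epsilon}\to T_{1,\epsilon},\qquad\phi(\gamma^jx)=[\gamma^{j-i}\xi_{3i+\epsilon}\,x],
\]
where $i$ is determined by $m\le3i+\epsilon\le m+2$. For $x\ne0$, the right side vanishes exactly when $j-i\ge\lceil m/3\rceil$. Now $(3i+\epsilon)+3\lceil m/3\rceil$ is a sum of two distinct elements of $\{m,m+1,m+2\}$, so it is the least integer greater than $2m$ which is congruent to $\epsilon$ modulo $3$. Thus the vanishing condition is $3j+\epsilon>2m$, that is, $2k+3j>2g-\epsilon$. In particular, the formula is also valid for $j>m$, where $\gamma^jx=0$. It follows that $\phi$ is surjective with kernel $J_{g+\epsilon}^\perp$.

It remains to check that $\phi$ is $\Lambda$-linear. By \eqref{xi}, the formula for $\phi$ stays true if $i$ is replaced by any $0\le i'\le j$ with $m-1\le3i'+\epsilon\le g+2$. For $v\in\Lambda^1$, write $vx=x'+\gamma x''$ as in \eqref{Lefschetz}. The values of $m$ for $x'$ and $x''$ are $m-1$ and $m+1$. So $\phi(\gamma^jx')$ and $\phi(\gamma^{j+1}x'')$ can be computed with the same $i$ as $\phi(\gamma^jx)$, and their sum is $v\phi(\gamma^jx)$.
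\end{proof}

We will also need two products in the algebra $\Tor^R(A,\kk)$. For $a\in I$, let $[a]$ now denote its class in $\Tor_1^R(A,\kk)=I/R^{>0}I$.

\begin{lemma}\label{products}
We have $[\zeta_g][\zeta_{g+1}]\ne0$, and $[\zeta_g][v\zeta_{g-1}]\ne0$ for every non-zero $v\in\Lambda^1$.
\end{lemma}

\begin{proof}
A projection $\Lambda^1\to\kk v$ induces a ring map $R\to R'=P\otimes\Lambda(v)$ which kills $\gamma$. In $R'$ we have $\zeta_{g+1}=\alpha\zeta_g+g^2\beta\zeta_{g-1}$, and the image of $I$ is $(\zeta_g,\beta\zeta_{g-1},v\zeta_{g-1})$. Let $A'=R'/(\beta\zeta_{g-1},v\zeta_{g-1})$. There is an exact sequence
\[
0\to\kk[\alpha]\xrightarrow{\zeta_{g-1}}A'\to R'/(\zeta_{g-1})\to0.
\]
The element $\zeta_g$ acts on the left term as $\alpha^g$, and it acts injectively on the right term by Lemma \ref{regular}. So it is a non-zero-divisor on $A'$, and there is an isomorphism of algebras
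\[
\Tor^{R'}(A'/(\zeta_g),\kk)\cong\Lambda([\zeta_g])\otimes\Tor^{R'}(A',\kk).
\]
Our two products map to $g^2[\zeta_g]\otimes[\beta\zeta_{g-1}]$ and $[\zeta_g]\otimes[v\zeta_{g-1}]$, which are non-zero.
\end{proof}

\section{Homology of the fiber}\label{homology}

This section computes the homology of $F$ as a module over $\sS=H_*(\Omega Y;\kk)$, which acts through the action of $\Omega\B$ on $F$. We use the mutually dual Eilenberg--Moore spectral sequences
\[
\Tor^R(A,\kk)\Longrightarrow H^*(F;\kk),\qquad\Ext_R(A,\kk)\Longrightarrow H_*(F;\kk).
\]
The first is multiplicative. The second arises from the word length filtration on the one-sided cobar construction, which models the action of $\Omega\B$ on $F$ \cite{FHT}. So it is a spectral sequence of $\sS$-modules, and each $y_i$ raises the filtration by one. By the degree of an element of $\Ext$ we mean its internal degree minus its homological degree.

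\begin{proposition}\label{H(F)}
Both spectral sequences collapse, and $\widetilde H_*(F)$ is free over $\Zp$ with Poincar\'e series $t^{2g-1}+f$. The $\sS$-module $\Ext_R^{>0}(A,\kk)$ has a finite filtration with the following quotients:
\begin{enumerate}
\item $L_k$ for $0\le k\le g$, generated in $\Ext^1$ and in degree $2g+k-1$;
\item $C_k$ for $0\le k\le g$, generated in $\Ext^2$ and in degree $4g-k$;
\item a second copy of $C_g$, generated in $\Ext^2$ and in degree $3g+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $R\to\Lambda$ gives a change of rings spectral sequence of $\sS$-modules
\begin{equation}\label{change}
E_2^{q,i}=\Ext_\Lambda^q(T_i,\kk)\Longrightarrow\Ext_R^{q+i}(A,\kk).
\end{equation}
First, we compute $E_2$. For $\epsilon=1,2$, the restriction map $\Ext_\Lambda(J_{g-\epsilon},\kk)\to\Ext_\Lambda(J_{g+\epsilon}^\perp,\kk)$ preserves length, so it is zero by Proposition \ref{Ext J}. Then by Proposition \ref{T} and the long exact sequences, $E_2$ is built from $E_2^{0,0}=\kk$ and the modules
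\[
\Ext_\Lambda(J_{g-\epsilon},\kk),\qquad\Ext_\Lambda(J_{g+\epsilon}^\perp,\kk)\qquad(\epsilon=0,1,2).
\]
Their homological degrees are raised by $1$ and $2$ respectively, and their internal degrees by $2\epsilon$. We apply Proposition \ref{Ext J}. The generators of $L_k$, where $k=g-\epsilon-3j$, have degree
\[
3(g-\epsilon-j)+2\epsilon-1=2g+k-1.
\]
The generators of $C_k$, where $k=g+\epsilon-1-3j$, have degree
\[
3(2g-k-2j)+2\epsilon-2=4g-k.
\]
Those of the further copy of $C_g$ have degree $3g+2$. Thus $E_2$ has the stated quotients. By Lemma \ref{LC}, its Poincar\'e series is $1+t^{2g-1}+f$ for both fields $\kk$.

Next, we show that \eqref{change} collapses for $\kk=\Q$. The differentials preserve internal degree. This is divisible by $3$ for $i=0,2$ and is not for $i=1$, so $d_2=0$. The only other possible differential is $d_3\colon E_2^{q,2}\to E_2^{q+3,0}$, and by $\sS$-linearity it suffices to treat $q=0$. A component of this map sends the generators of some $C_k$ with $k\in\{g-1,g-4,\dots\}$ to the quadratic part of some $L_l$ with $l\in\{g,g-3,\dots\}$. Comparing degrees gives $4g-k-1=2g+l+3$, so
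\[
(k,l)=(g-1,g-3)\quad\text{or}\quad(g-4,g).
\]
The symplectic group of $V=\Lambda^1$ acts on the spectral sequence. Recall that $\Lambda_0^k$ is irreducible and self-dual, that it does not occur in $V^{\otimes n}$ for $n<k$, and that its only copy in $V^{\otimes k}$ consists of alternating tensors. By Lemma \ref{LC}, a non-zero component would make $\Lambda_0^{g-1}$ a summand of $\Lambda^{g-3}\otimes\Sym^2V$ in the first case. In the second case it would make $\Lambda_0^{g-4}$ a summand of $\Lambda_0^g\otimes\Sym^2V$, hence $\Lambda_0^g$ a summand of $\Lambda_0^{g-4}\otimes\Sym^2V$. Both are impossible, so $d_3=0$.

Since $M$ is a compact K\"ahler manifold, it is formal \cite{DGMS}. Since $R$ is free, $R\to A$ is then a rational model of $M\to\B$, and we get an isomorphism of algebras
\begin{equation}\label{formal}
H^*(F;\Q)\cong\Tor^R(A,\Q).
\end{equation}
So $H_*(F;\Q)$ has Poincar\'e series $1+t^{2g-1}+f$. The spectral sequences over $\Fp$ bound the Poincar\'e series of $H_*(F;\Fp)$ from above by the same series. By the universal coefficient theorem this bound is attained. Therefore they collapse too, and $H_*(F)$ has no torsion.
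\end{proof}

Let $z$ be a generator of $H_{2g-1}(F)\cong\Zp$.

\begin{corollary}\label{module}
\begin{enumerate}
\item The $\sS$-module $\widetilde H_*(F;\kk)$ is generated by elements of degree less than $4g$ and one element of degree $4g$.
\item $y_iz=0$ for all $i$.
\item The submodule generated by $H_{2g}(F;\kk)$ is isomorphic to $K_1$.
\item Every non-zero element of $H_{2g+1}(F;\kk)$ generates a free $\sS$-module.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) holds because $C_0$ is cyclic and $3g+2<4g$. The modules $C_k$ begin in degrees at least $3g>2g+2$. So in degrees $2g-1$, $2g$ and $2g+1$ we have only the generators of $L_0$, $L_1$ and $L_2$, all of filtration $1$. As $y_iz$ has filtration at least $2$, we get (2).

An $\sS$-linear combination of generators which is non-zero in the subquotient $L_k$ is non-zero in $\Ext_R(A,\kk)$, hence in $H_*(F;\kk)$. Since $L_2=K_2$ is torsion-free, this proves (4). It also proves (3), once we know that the relations of $L_1=K_1$ hold in $H_*(F;\kk)$. These relations lie in the part of $H_{2g+2}(F;\kk)$ of filtration at least $2$. That part is exactly the part of $L_1$ in this degree, so they do hold.
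\end{proof}

\section{Proof of Theorem \ref{fiber}}\label{proof}

This section passes from the homology of $F$ to its homotopy type. We return to coefficients in $\Zp$, so that $\sS=H_*(\Omega Y)=\Zp[y_1,\dots,y_{2g}]$. Put $H=\widetilde H_*(F)$, and let $\bar\Delta\colon H\to H\otimes H$ be the reduced coproduct. Since $y_i$ is primitive and $H_2(F)=0$,
\begin{equation}\label{derivation}
\bar\Delta(y_ia)=(y_i\otimes1+1\otimes y_i)\bar\Delta(a).
\end{equation}
We write $a*b=a\otimes b+(-1)^{|a||b|}b\otimes a$. By Corollary \ref{module}, $y_iz=0$, so $y_i(z*a)=z*y_ia$. First, we determine the coproduct.

\begin{proposition}\label{coproduct}
There is $x\in H_{2g+1}$ such that $U=\sS H_{2g}+\sS x$ has the following properties.
\begin{enumerate}
\item $U$ is a $\Zp$-direct summand of $H$, contained in $\Ker\bar\Delta$, with Poincar\'e series $u$.
\item The image of $\bar\Delta$ is $z*U$.
\item The $\sS$-module $\Ker\bar\Delta$ is generated in degrees at most $4g+1$.
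\end{enumerate}
\end{proposition}

\begin{proof}
The map $\bar\Delta$ vanishes in degrees at most $4g-2$, because $z$ has odd degree and $p$ is odd. By Lemma \ref{products} and Proposition \ref{H(F)}, multiplication by the class dual to $z$ is injective on $H^{2g}(F;\Fp)$ and non-zero on $H^{2g+1}(F;\Fp)$. The first of these facts gives $\bar\Delta(H_{4g-1})=z*H_{2g}$.

By Corollary \ref{module} and Nakayama's lemma, $H$ is generated by elements of degree less than $4g$ and one element $\sigma$ of degree $4g$. By \eqref{derivation}, $\bar\Delta(H_{4g})$ is spanned by
\[
\bar\Delta(\sigma)=z*x+\rho,\qquad x\in H_{2g+1},\quad\rho\in H_{2g}\otimes H_{2g}.
\]
The second fact shows that $x$ is non-zero mod $p$. Moreover, the cup product
\[
\Sym^2H^{2g}(F;\Q)\to H^{4g}(F;\Q)
\]
has rank at most one. By \eqref{formal} it is equivariant for the symplectic group, and its source $\Sym^2\Lambda^1$ is irreducible of dimension greater than one. So it is zero, and $\rho=0$. We now know $\bar\Delta$ on all generators of $H$, and (2) follows from \eqref{derivation}.

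For both fields $\kk$, Corollary \ref{module} shows that the image of $U$ in $H\otimes\kk$ is $K_1\oplus\sS$, generated in degrees $2g$ and $2g+1$. The sum is direct by parity. So both images have Poincar\'e series $u$, which implies that $U$ is a direct summand. Its generators are primitive, and (1) follows.

Finally, the sequence $0\to\Ker\bar\Delta\to H\to z*U\to0$ stays exact mod $p$. The module $(z*U)\otimes\Fp$ is $K_1\oplus\sS$, with $K_1$ generated in degree $4g-1$, so its relations lie in degree $4g+1$. As $H$ is generated in degrees at most $4g$, the long exact sequence of $\Tor^{\sS\otimes\Fp}(-,\Fp)$ and Nakayama's lemma give (3).
\end{proof}

Next, we study $F$ in low degrees. Let $\hur$ denote the Hurewicz map.

\begin{lemma}\label{low}
\begin{enumerate}
\item $\hur\colon\pi_n(F)\to H_n$ is an isomorphism for $n\le2g+1$. We identify the two groups in this range.
\item Every element of $\Ker\bar\Delta$ of degree at most $4g+1$ is spherical.
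\item If $|a|\le2g+1$ and $z*a$ is in the image of $\bar\Delta$, then the Whitehead product $[z,a]$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=2g-1$, and let $n\le4g+1=2r+3$. Since $g\ge3$ and $p\ge g+3$,
\begin{equation}\label{bounds}
n-1<3r-2\quad\text{and}\quad n-1<r+2p-3.
\end{equation}
Let $W$ be a finite wedge of spheres of dimension at least $r$, with inclusions $\iota_a$. Let $N$ be the kernel of $\hur$ on $\pi_{n-1}(W)$. By \eqref{bounds}, neither triple Whitehead products nor $p$-torsion occur in Hilton's decomposition of this group. So $N$ is free on the products $[\iota_a,\iota_b]$, where $a<b$, or $a=b$ and the sphere has even dimension. Sending an attaching map to the reduced coproduct of the attached cell defines a homomorphism
\[
\kappa\colon N\to\widetilde H_*(W)\otimes\widetilde H_*(W),\qquad\kappa([b,b'])=\pm\hur(b)*\hur(b').
\]
The basis shows that $\kappa$ is injective.

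Since $H$ is free, $F$ has a $p$-local cell structure with zero cellular differential. We show by induction on $n\le4g+1$ that the skeleton $F^n$ is obtained from a wedge of spheres by attaching cells of dimension at least $2r$ directly to that wedge. Suppose that $F^{n-1}$ is so obtained from $W$. By the Blakers--Massey theorem and \eqref{bounds},
\[
\pi_{n-1}(F^{n-1},W)\cong\pi_{n-1}(F^{n-1}/W)\cong H_{n-1}(F^{n-1},W).
\]
The attaching maps of the $n$-cells are trivial in homology, so they lift to $W$. The lifts lie in $N$, because $H_*(W)\to H_*(F^{n-1})$ is injective. Thus they define a homomorphism $\lambda\colon H_n\to N$, and $\kappa\lambda=\bar\Delta$. If $n<2r$, then $N=0$ and we add the $n$-cells to the wedge. This completes the induction.

In particular $F^{2r-1}$ is a wedge of spheres, which gives (1). If $c\in H_n$ is primitive, then $\lambda(c)=0$ as $\kappa$ is injective, and so $c$ is spherical. This gives (2). If $\bar\Delta(c)=z*a$, then $z$ and $a$ lift to $W$ and $\lambda(c)=\pm[z,a]$. Since $\lambda(c)$ is trivial in $F$, we get (3).
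\end{proof}

By Proposition \ref{ring} and Lemma \ref{split}, $\pi_*(F)$ is the kernel of $\pi_*(M)\to\pi_*(\B)$, so it is an ideal for the Whitehead product. Let $v_i\in\pi_3(M)$ be the lift of the $i$-th inclusion $S^3\to Y\to\B$. The following is standard; compare \cite{BT}.

\begin{lemma}\label{Whitehead}
For $a\in\pi_n(F)$, we have $\hur([v_i,a])=\pm y_i\hur(a)$ in $H$.
\end{lemma}

\begin{proof}
The map $(v_i,a)\colon S^3\vee S^n\to M$ covers $S^3\to\B$ with respect to the pinch map $S^3\vee S^n\to S^3$. So it induces a map of homotopy fibers
\[
(\Omega S^3)_+\wedge S^n\to F
\]
which is compatible with the actions of the loop spaces. The source is $\bigvee_{j\ge0}S^{n+2j}$, and its summand $S^{n+2}$ maps to $S^3\vee S^n$ by the Whitehead product. The homology class of this summand is, up to sign, the generator of $H_2(\Omega S^3)$ acting on the bottom class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiber}]
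By Lemma \ref{Whitehead}, the spherical classes form an $\sS$-submodule of $H$. So by Proposition \ref{coproduct}(3) and Lemma \ref{low}(2), every element of $\Ker\bar\Delta$ is spherical.

Since $y_iz=0$, Lemmas \ref{low}(1) and \ref{Whitehead} give $[v_i,z]=0$. By the Jacobi identity, $[z,a]=0$ then implies $[z,[v_i,a]]=0$. Hence
\[
\{\hur(a)\mid a\in\pi_*(F),\ [z,a]=0\}
\]
is also an $\sS$-submodule of $H$. By Proposition \ref{coproduct}(2) and Lemma \ref{low}(3), it contains $H_{2g}$ and $x$, so it contains $U$. Thus a basis of $U$ is represented by a map $W(u)\to F$ each of whose components has trivial Whitehead product with $z$. Together with $z$, it extends to a map $S^{2g-1}\times W(u)\to F$.

By Proposition \ref{coproduct}(1), we can write $\Ker\bar\Delta=\Zp z\oplus U\oplus U'$ as $\Zp$-modules. By Propositions \ref{H(F)} and \ref{coproduct}(2), the Poincar\'e series of $U'$ is $f-(1+t^{2g-1})u$. Representing a basis of $U'$ by spheres, we obtain a map
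\[
\bigl(S^{2g-1}\times W(u)\bigr)\vee W\bigl(f-(1+t^{2g-1})u\bigr)\to F.
\]
In homology, it sends the spheres to a basis of $\Ker\bar\Delta$. It sends the product cells to elements whose reduced coproducts form a basis of $z*U\cong H/\Ker\bar\Delta$. So it is a homology isomorphism of simply-connected $p$-local spaces, and therefore a homotopy equivalence.
\end{proof}

\end{document}
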